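# A short proof of the cycle theorem for Fomin–Kirillov algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blasiak, Liu and Mészáros found a presentation, a monomial basis and the Hilbert series of the subalgebra of the Fomin–Kirillov algebra generated by the edges of a cycle. We give a short proof of their theorem, valid over any field. The relations come from evaluating one iterated commutator in two ways. Linear independence comes from a dimension count, which rests on a seating puzzle at a round table. We assume only textbook facts about finite and affine symmetric groups.

## 1. The theorem

### Notation

Fix a field and an integer $n\ge 3$. The Fomin–Kirillov algebra $E$ [FK] has generators $x_{ab}=-x_{ba}$, for distinct $a,b\in\{1,\dots,n\}$, and relators

$$x_{ab}^2,\qquad x_{ab}x_{cd}-x_{cd}x_{ab},\qquad x_{ab}x_{bc}+x_{bc}x_{ca}+x_{ca}x_{ab}, \tag{1}$$

where different letters denote different indices. We read subscripts modulo $n$ and put $x_i=x_{i,i+1}$. These elements satisfy the nil-Coxeter relations

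$$x_i^2=0,\qquad x_ix_j=x_jx_i\quad(j\not\equiv i\pm1),\qquad x_ix_{i+1}x_i=x_{i+1}x_ix_{i+1}. \tag{2}$$

The last of these is $rx_i-x_{i+1}r=0$, where $r$ is the third relator for $(a,b,c)=(i,i+1,i+2)$.

Let $C\subseteq E$ be the subalgebra generated by the cycle $x_0,\dots,x_{n-1}$, and $N$ the subalgebra generated by the path $x_1,\dots,x_{n-1}$. Adjoin an element $\pi$ of degree zero with $\pi^n=1$ and $\pi x_{ab}=x_{a+1,b+1}\pi$. This gives algebras $\widehat E=\bigoplus_{j=0}^{n-1}\pi^jE$ and $\widehat C=\bigoplus_{j=0}^{n-1}\pi^jC$.

Let $W$ be the group of bijections $w:\mathbb Z\to\mathbb Z$ with $w(a+n)=w(a)+n$, taken modulo the shift $a\mapsto a+n$. It contains the following elements:

- $s_i$, which exchanges $a$ and $a+1$ for every $a\equiv i$;
- $\pi$, which sends $a$ to $a+1$;
- $y_I$, for $I\subseteq\{1,\dots,n\}$, which adds $n$ to the integers with residue in $I$ and fixes the others.

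The $s_i$ generate the affine symmetric group $\widetilde S_n$, and $W=\langle\pi\rangle\ltimes\widetilde S_n$. The subgroup $S_n=\langle s_1,\dots,s_{n-1}\rangle$ has longest element $w_0$. Extend the Coxeter length by $\ell(\pi^jw)=\ell(w)$. It is standard ([Sh, Lemma 4.2.2], [BB, §8.3]) that

$$\ell(w)=\sum_{1\le a<b\le n}\left|\left\lfloor\frac{w(b)-w(a)}{n}\right\rfloor\right|, \tag{3}$$

and that $\ell(ws_i)<\ell(w)$ exactly when $w(i)>w(i+1)$. In particular $\ell(y_I)=k(n-k)$ when $|I|=k$.

The extended nil-Coxeter algebra $\widehat{\mathcal N}$ has generators $T_0,\dots,T_{n-1},\pi$. The $T_i$ satisfy (2), and the other relations are $\pi^n=1$ and $\pi T_i=T_{i+1}\pi$. It has the standard basis $\{T_w:w\in W\}$, where $T_vT_w=T_{vw}$ if $\ell(vw)=\ell(v)+\ell(w)$ and $T_vT_w=0$ otherwise. By (2) there is a surjection

$$\Theta:\widehat{\mathcal N}\to\widehat C,\qquad T_i\mapsto x_i,\quad \pi\mapsto\pi .$$

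Write $x_w=\Theta(T_w)$, and put

$$e_k=\sum_{|I|=k}T_{y_I}\qquad(1\le k\le n-1).$$

Call $v\in W$ *increasing* if $v(1)<\dots<v(n)$. Call it *primitive* if in addition $v(k+1)-v(k)<n$ for $1\le k<n$. Let $\mathcal P$ be the set of primitive elements. Finally, let $[m]=1+q+\dots+q^{m-1}$.

**Theorem** (Blasiak–Liu–Mészáros [BLM, Theorems 7.1 and 7.13]).

**(a)** *The kernel of $\Theta$ is generated by $e_1,\dots,e_{n-1}$. The algebra $C$ is presented by (2) and the $n-1$ relations $\pi^{-k}e_k=0$, of degrees $k(n-k)$.*

**(b)** *The monomials $x_vx_u$, with $v\in\mathcal P$ and $u\in S_n$, form a basis of $\widehat C$. Thus $\widehat C$ is a free right $N$-module with basis $\{x_v:v\in\mathcal P\}$.*

**(c)** *The Hilbert series of $C$ is $[n]\prod_{k=1}^{n-1}[k(n-k)]$. In particular $\dim C=n!\,(n-1)!$, and the top degree is $\binom{n+1}{3}$.*

In [BLM], $v$ is called primitive if $v^{-1}$ maps the fundamental alcove into the box $0<z_k-z_{k+1}<1$. The two definitions agree: that alcove contains the point $-(1,\dots,n)/n$, which $v^{-1}$ sends to $-(v(1),\dots,v(n))/n$.

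### Previous work and what is new

This is the result proved in [BLM, §7.6, "Proof of main theorem"]. The Hilbert series is also recorded by Kirillov [K, §4.1.1]. To my knowledge, the proof in [BLM] is the only published proof of the theorem. We replace both of its difficult steps.

**Linear independence.** In [BLM] one constructs a symmetric bilinear form on $E$ and evaluates it on certain monomials by studying alcove walks with a step deleted. One then applies a general freeness theorem, proved with the braided coproduct. Section 2 needs none of this. It uses the identity $\partial x+x\partial=1$ to show that a certain space has $n!$ nonzero graded components, without exhibiting an element of each.

**The relations.** In [BLM] the cases $k=1$ and $k=n-1$ are proved by induction on $n$. For the other $k$ one adds a chord, expands two sums using a tableau rule for reduced words, and matches the terms. Section 3 treats all $k$ at once, with no induction on $n$ and no matching. The argument takes place in $E$ itself. This matters, because $E$ differs from its Nichols algebra quotient for $n\ge6$ [Zh].

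The other ingredients are known, and we prove them for completeness. The spanning argument in Section 4 is that of [BLM], written for affine permutations. The length generating function of $\mathcal P$ is due to Stembridge and Waugh [SW], and Zabrocki [Za] gave a bijective proof. The operators $\partial$ and $D$ below are forms of the skew derivations and the adjoint action attached to the Hopf structure of $E$ [FK, FP, MS]. That structure was applied to the path algebra $N$ by Liu [L]. No Hopf algebra theory is needed here.

Sections 2–4 contain the whole proof. Section 5 is a supplement, which derives the general freeness and symmetry results of [BLM] from the same operators $D$. We do not treat their separate computations for the Dynkin diagrams of types $D$ and $E$.

### Types, and a symmetry of the relators

For an ordered pair $\alpha=(a,b)$, write $x_\alpha=x_{ab}$ and let $\tau_\alpha$ be the transposition $(a\,b)$. The group $S_n$ acts on pairs, and on $E$, by relabelling indices.

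Besides its grading by degree, $\widehat E$ has a grading by $S_n$, which we call *type*. The generator $x_\alpha$ has type $\tau_\alpha$, the type of $\pi$ is the $n$-cycle $a\mapsto a+1$, and types multiply. All the defining relators are homogeneous for type. For $u\in S_n$, the monomial $x_u$ has type $u$.

On the quadratic part of the free algebra, define a linear bijection $\Psi$ by

$$\Psi(x_\alpha x_\beta)=x_\beta\,x_{\tau_\beta\alpha},\qquad\text{so that}\qquad \Psi^{-1}(x_\alpha x_\beta)=x_{\tau_\alpha\beta}\,x_\alpha .$$

It sends $x_{ab}^2$ to $-x_{ab}^2$, sends $x_{ab}x_{cd}$ to $x_{cd}x_{ab}$, and sends $x_{ab}x_{bc}$ to $-x_{bc}x_{ca}$. Hence

$$\Psi r=\Psi^{-1}r=-r\qquad\text{for every relator } r \text{ in (1)}. \tag{4}$$

## 2. The lower bound

**Lemma 1.** *There are linear operators $\partial_{ab}=-\partial_{ba}$ on $\widehat E$ with $\partial_\alpha x_\alpha=1$, with $\partial_\alpha x_\beta=0$ for $\tau_\beta\ne\tau_\alpha$, with $\partial_\alpha1=\partial_\alpha\pi=0$, and with*

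$$\partial_\alpha(PQ)=(\partial_\alpha P)\,Q+P\,\partial_{\sigma^{-1}\alpha}Q\qquad\text{for } P\text{ of type }\sigma. \tag{5}$$

*The operator $\partial_\alpha$ lowers degree by one, sends type $\sigma$ to type $\tau_\alpha\sigma$, and preserves $N$ and $\widehat C$.*

*Proof.* The rules define operators on the free algebra. On a word, $\partial_\alpha$ gives a signed sum of words obtained by deleting one letter. A letter following a prefix of type $\rho$ is deleted only if it is $\pm x_{\rho^{-1}\alpha}$, and this deletion multiplies the type on the left by $\tau_\alpha$. This gives the last sentence of the lemma, once we know that the operators descend to $\widehat E$.

By (5), it suffices to check that they kill the relators. We have

$$\partial_\alpha(x_\beta x_\gamma)=(\partial_\alpha x_\beta)\,x_\gamma+(\partial_\alpha x_{\tau_\beta\gamma})\,x_\beta .$$

So for a relator $r$ in (1), $\partial_\alpha r$ is obtained from $r+\Psi^{-1}r$ by applying $\partial_\alpha$ to the first letter of each word. It vanishes by (4). The relators $\pi^n-1$ and $\pi x_{ab}-x_{a+1,b+1}\pi$ are killed directly by (5). ∎

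Taking the first factor in (5) to be $x_\alpha$ gives $P=\partial_\alpha(x_\alpha P)+x_\alpha\,\partial_\alpha P$ for every $P$. Therefore:

> $(*)$ If $P\neq0$ has type $\sigma$, then $x_\alpha P$ or $\partial_\alpha P$ is a nonzero element of type $\tau_\alpha\sigma$.

**Lemma 2.** *(i) The monomials $x_u$, for $u\in S_n$, form a basis of $N$.*

*(ii) $\dim \widehat C x_{w_0}\ge n!$.*

*Proof.* (i) Start from $1$ and apply $(*)$ repeatedly with the pairs $(i,i+1)$, $1\le i<n$. This shows that $N$ contains a nonzero element of every type, so $\dim N\ge n!$. The $x_u$ span $N$ by (2).

(ii) Let $a,b\in\{1,\dots,n\}$ with $|a-b|\ge2$. By its type, $\partial_{ab}x_{w_0}$ is a multiple of $x_{(a\,b)w_0}$. The former has degree $\ell(w_0)-1$, while the latter has the smaller degree $\ell(w_0)-\ell((a\,b))$. Hence

$$\partial_{ab}\,x_{w_0}=0\qquad\text{when } |a-b|\ge2. \tag{6}$$

Call $\sigma\in S_n$ *good* if $Qx_{w_0}\ne0$ for some $Q\in\widehat C$ of type $\sigma$. The identity is good by (i). It suffices to show that every $\sigma$ is good, since nonzero elements of distinct types are linearly independent.

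View $\sigma$ as a seating of the people $1,\dots,n$ at a round table, with person $a$ in seat $\sigma(a)$. Two moves preserve goodness.

- *Rotate the table.* Replace $Q$ by $\pi Q$.
- *Swap two neighbours $a,b$ with $|a-b|\ge2$.* Put $\alpha=(\sigma(a),\sigma(b))$. The seats are adjacent, so $x_\alpha\in C$. By (5) and (6), $\partial_\alpha(Qx_{w_0})=(\partial_\alpha Q)x_{w_0}$. By $(*)$, either $(x_\alpha Q)x_{w_0}$ or $(\partial_\alpha Q)x_{w_0}$ is nonzero. So $\tau_\alpha\sigma$ is good.

It remains to show that such swaps connect all cyclic orders of $1,\dots,m$, for every $m$. This is trivial for $m\le2$, and we use induction. Person $m$ may swap with everyone except $m-1$. So $m$ can reach any gap between the others, by walking in the direction that avoids $m-1$. Any allowed swap among $1,\dots,m-1$ can therefore be made after moving $m$ out of the way. Arrange $1,\dots,m-1$ as required, and then move $m$ to the required gap. ∎

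Such puzzles are studied in general by Defant and Kravitz [DK], under the name of friends-and-strangers graphs.

## 3. The relations

Make $E\otimes E$ an $E$-bimodule by multiplying the left factor on the left and the right factor on the right. The type of $P\otimes Q$ is the product of the types of $P$ and $Q$, in that order. For $m$ of type $\sigma$, define the twisted commutator

$$D_\alpha m=x_\alpha m-m\,x_{\sigma^{-1}\alpha}. \tag{7}$$

It has type $\tau_\alpha\sigma$. The same formula makes sense in any bimodule graded by type.

**Lemma 3.** *The operators $D_{ab}=-D_{ba}$ on $E\otimes E$ satisfy the relations of $E$.*

*Proof.* Let $m$ have type $\sigma$, and write $x'_\gamma=x_{\sigma^{-1}\gamma}$. Then

$$D_\alpha D_\beta m=x_\alpha x_\beta\, m-\bigl(x_\alpha\, m\,x'_\beta+x_\beta\, m\,x'_{\tau_\beta\alpha}\bigr)+m\,x'_\beta x'_{\tau_\beta\alpha}.$$

Sum this over the terms of a relator $r$. The first terms give $rm=0$. The last terms give $m\,\sigma^{-1}(\Psi r)$, and the bracketed terms give a linear function of $r+\Psi r$. Both vanish by (4). ∎

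**Lemma 4.** *$\Theta(e_k)=0$ for $1\le k\le n-1$.*

*Proof.* Let $K=\{1,\dots,k\}$. Let $U$ be the set of $u\in S_n$ that increase on $K$ and on its complement. These are the minimal representatives of the cosets $u(S_k\times S_{n-k})$, and $u\mapsto u(K)$ is a bijection from $U$ to the $k$-subsets of $\{1,\dots,n\}$. The longest element of $U$ is the rotation

$$g(a)\equiv a-k \pmod n,$$

of length $k(n-k)$.

If $u\in U$ and $u\ne g$, there is an $i<n$ with $i\in u(K)$ and $i+1\notin u(K)$. Then $s_iu\in U$ and $\ell(s_iu)=\ell(u)+1$. We call $u\to s_iu$ an *upward step*. Every $u\in U$ is joined to $g$ by upward steps.

Let $N_k\subseteq N$ be generated by the $x_j$ with $1\le j<n$ and $j\ne k$. By Lemma 2(i) and parabolic factorization in $S_n$ [BB, §2.4], $N$ is a free right $N_k$-module with basis $\{x_u:u\in U\}$. Hence

$$M:=N\otimes_{N_k}E=\bigoplus_{u\in U}x_u\otimes E .$$

The operators $D_i=D_{i,i+1}$, for $1\le i<n$, preserve $N\otimes E\subseteq E\otimes E$. They pass to its quotient $M$, which is an $(N,E)$-bimodule graded by type. By Lemma 3 they satisfy (2), so any reduced word for $w\in S_n$ defines the same operator $D_w$. Put

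$$\omega=D_g(1\otimes1)=\sum_{u\in U}x_u\otimes c_u\in M .$$

We evaluate the image of $\omega$ under the multiplication map $M\to E$ in two ways.

*First evaluation.* Multiplication commutes with the operators (7). In the bimodule $E$ we have $D_i1=x_i-x_i=0$. Since $g\neq 1$, it follows that

$$\sum_{u\in U}x_uc_u=0. \tag{8}$$

*Second evaluation.* We compute the $c_u$. In the expansion of $D_g(1\otimes1)$, one term is $x_g\otimes1$, and all other terms have a left factor of smaller degree. So $c_g=1$.

Next, $D_i\omega=0$ for $1\le i<n$. If $i=n-k$, then $s_ig$ is shorter than $g$, so $D_iD_g=0$. Otherwise $s_ig=gs_j$ is longer than $g$, where $j\equiv i+k$ and $j\not\equiv 0,k$. In that case

$$D_i\omega=D_gD_j(1\otimes 1)=D_g(x_j\otimes1-1\otimes x_j)=0,$$

because $x_j\in N_k$. Since $\omega$ has type $g$, the equation $D_i\omega=0$ reads

$$x_i\,\omega=\omega\,x_{i+k}.$$

For an upward step $u\to s_iu$, compare the components of both sides in $x_{s_iu}\otimes E$. For $u'\in U$, the product $x_ix_{u'}$ is $0$ or $x_{s_iu'}$, so it contributes only to the summand indexed by the coset of $s_iu'$. Only $u'=u$ contributes to our component, and we get

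$$c_u=c_{s_iu}\,x_{i+k}=c_{s_iu}\,\pi^kx_i\pi^{-k}.$$

Following upward steps from $u$ to $g$ gives $c_u=\pi^kx_{gu^{-1}}\pi^{-k}$, with $\ell(gu^{-1})=\ell(g)-\ell(u)$. So (8) becomes

$$\sum_{u\in U}x_u\,\pi^k\,x_{gu^{-1}}=0. \tag{9}$$

In $W$ we have $\pi^kg=y_K$, and therefore $u\cdot\pi^k\cdot gu^{-1}=y_{u(K)}$. The lengths of these three factors add up to $k(n-k)=\ell(y_{u(K)})$. Hence the term of (9) indexed by $u$ is $x_{y_{u(K)}}$, and (9) says that $\Theta(e_k)=0$. ∎

**Example.** For $n=4$ and $k=2$, equation (8) is

$$x_0x_3x_1x_0+x_2\cdot x_0x_3x_1+x_1x_2\cdot x_0x_1+x_3x_2\cdot x_0x_3+x_1x_3x_2\cdot x_0+x_2x_1x_3x_2=0 .$$

This is the six-term relation for the square displayed in [BLM, §2.3].

## 4. Spanning, counting, and the end of the proof

Let $A$ be the quotient of $\widehat{\mathcal N}$ by the ideal generated by $e_1,\dots,e_{n-1}$.

**Lemma 5.** *The elements $T_vT_u$, with $v\in\mathcal P$ and $u\in S_n$, span $A$.*

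*Proof.* Work in $A$. The left ideal $L=\sum_{i=1}^{n-1}AT_i$ contains every $T_w$ with $w$ not increasing. Among the subsets $I$ of size $n-k$, only $I=\{k+1,\dots,n\}$ makes $y_I$ increasing. For this $I$, the relation $e_{n-k}=0$ gives $T_{y_I}\in L$.

Suppose $v$ is increasing but not primitive. Since $v(k+1)\not\equiv v(k)$, we have $v(k+1)-v(k)>n$ for some $k$. Subtracting $n$ from $v(k+1),\dots,v(n)$ gives an increasing element $v'$ with $v=v'y_I$, for $I$ as above. By (3), $\ell(v)=\ell(v')+k(n-k)$. So $T_v=T_{v'}T_{y_I}\in L$.

Thus $A=V+\sum_{i=1}^{n-1}AT_i$, where $V$ is spanned by the $T_v$ with $v\in\mathcal P$. Substitute this equation into itself repeatedly. Any product of more than $\ell(w_0)$ of the elements $T_1,\dots,T_{n-1}$ is zero, so $A=\sum_{u\in S_n}VT_u$. ∎

**Lemma 6.** *We have*

$$\sum_{v\in\mathcal P}q^{\ell(v)}=n\prod_{k=1}^{n-1}\frac{[k(n-k)]}{[k]} .$$

*In particular $|\mathcal P|=n!$.*

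*Proof.* Normalize $v$ so that $1\le v(1)\le n$. Given $v(1),\dots,v(k)$, exactly $n-k$ integers strictly between $v(k)$ and $v(k)+n$ have a residue not yet used. Any one of them can be $v(k+1)$. Say that those smaller than $v(k+1)$ are *skipped at step $k$*, and let $d_k$ be their number. Then $\mathcal P$ is parametrized by $v(1)$ and arbitrary integers $0\le d_k<n-k$.

By (3), $\ell(v)$ counts the pairs $(a,m)$ such that $v(a)<m<v(b)$, where $b\in\{1,\dots,n\}$ is the index with $v(b)\equiv m$. The integers $m$ that occur are exactly the skipped ones. An integer skipped at step $k$ occurs with $a=1,\dots,k$. Hence $\ell(v)=\sum_kkd_k$. The formula follows, since $\sum_{d=0}^{n-k-1}q^{kd}=[k(n-k)]/[k]$. ∎

**Proof of the Theorem.** By Lemma 4, $\Theta$ factors through $A$. By Lemma 5, the monomials $x_vx_u$ span $\widehat C$. Since $x_ux_{w_0}=0$ for $u\neq1$ in $S_n$, the $n!$ elements $x_vx_{w_0}$ span $\widehat Cx_{w_0}$. By Lemma 2(ii), they are linearly independent.

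Suppose that $\sum\lambda_{v,u}\,x_vx_u=0$ is a nontrivial relation. Choose $u$ of least length such that some $\lambda_{v,u}\neq0$, and multiply on the right by $x_{u^{-1}w_0}$. This sends $x_u$ to $x_{w_0}$ and kills every other $x_{u'}$ with $\ell(u')\ge\ell(u)$. We obtain $\sum_v\lambda_{v,u}\,x_vx_{w_0}=0$, a contradiction. This proves (b).

The map $A\to\widehat C$ sends the spanning family of Lemma 5 to a basis, so it is an isomorphism. Let $\widetilde{\mathcal N}$ be the span of the $T_w$ with $w\in\widetilde S_n$; it is the algebra presented by (2). Each $\pi^{-k}e_k$ lies in $\widetilde{\mathcal N}$ and commutes with $\pi$. If $J$ is the ideal that these elements generate in $\widetilde{\mathcal N}$, then $\ker\Theta=\bigoplus_j\pi^jJ$. Hence $C=\widetilde{\mathcal N}/J$, which proves (a).

By (b), the Hilbert series of $\widehat C$ is the series in Lemma 6 multiplied by $\sum_{u\in S_n}q^{\ell(u)}=[1][2]\cdots[n]$. Dividing by $n$ gives the Hilbert series $[n]\prod_{k=1}^{n-1}[k(n-k)]$ of $C$. Its value at $q=1$ is $n!\,(n-1)!$, and its degree is $\sum_kk(n-k)=\binom{n+1}{3}$. This proves (c). ∎

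## 5. Supplement: arbitrary graphs

For a graph $G$ on $\{1,\dots,n\}$, let $E_G\subseteq E$ be generated by the edges of $G$. Write $E_G^i$ for its part of degree $i$ and $E_G^+$ for its part of positive degree. Lemma 3 also yields the freeness and symmetry statements of [BLM, Theorems 4.1 and 3.14]. The arguments below are versions of classical Hopf module arguments [LS], and we claim no new idea in them.

**Proposition 7.** *(i) If $H\subseteq G$, then $E_G\cong(E_G/E_GE_H^+)\otimes E_H$ as a graded right $E_H$-module. The analogous statement holds on the left.*

*(ii) If $E_G$ is finite-dimensional with top degree $d$, then $\dim E_G^d=1$, and the multiplication $E_G^{d-i}\times E_G^{i}\to E_G^d$ is nondegenerate. In particular the Hilbert series of $E_G$ is symmetric.*

*Proof.* By Lemma 3, $x_\alpha\mapsto D_\alpha$ extends to an action $P\mapsto D_P$ of $E$ on $E\otimes E$. By *left degree* we mean the degree of the left tensor factor. For $P\in E_G^p$, the element $D_P(1\otimes1)$ lies in $E_G\otimes E$. Its component of highest left degree $p$ is $P\otimes1$. Write its component of left degree $0$ as $1\otimes P^*$.

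By (7), $(x_\alpha P)^*=-P^*x_{\sigma^{-1}\alpha}$ for $P$ of type $\sigma$. By induction, every monomial of $E$ equals $\pm P^*$ for some monomial $P$. So $P\mapsto P^*$ is surjective in each degree of $E$, and hence injective.

(i) Let $P_j\in E_G$ be homogeneous lifts of a homogeneous basis of $B=E_G/E_GE_H^+$. They generate $E_G$ as a right $E_H$-module, by induction on degree. The action $D$ of $E_G$ on $E_G\otimes E$ passes to $B\otimes E$. There, $D_Q(\bar1\otimes1)=\bar1\otimes Q^*$ for $Q\in E_H$, and so

$$D_{P_jQ}(\bar 1\otimes1)=\bar P_j\otimes Q^*+\text{terms of lower left degree}.$$

Suppose $\sum P_jQ_j=0$ is a nonempty sum with all $Q_j\in E_H$ nonzero. Taking the terms of highest left degree gives a nonempty sum $\sum\bar P_j\otimes Q_j^*=0$, which is impossible. The left-hand version follows by reversing words, which is an anti-automorphism of $E$ preserving each $E_G$.

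(ii) Let $Z=\{P\in E_G:E_G^+P=0\}$. This space contains $E_G^d$ and is graded by degree and by type. Let $P\in Z$ be nonzero, of degree $p$ and type $\sigma$, and put $\omega=D_P(1\otimes1)$. Then $D_\alpha\omega=0$ for every edge $\alpha$ of $G$. Therefore

$$Q\,\omega=\omega\,\sigma^{-1}(Q)\qquad\text{for all }Q\in E_G .$$

Let $Q\in E_G^d$ be nonzero, and compare components of left degree $d$. The left side gives $Q\otimes P^*\ne0$. Hence $p=d$ and $Q\otimes P^*=P\otimes\sigma^{-1}(Q)$, so $Q$ is a multiple of $P$. Thus $Z=E_G^d$ has dimension one.

Given a nonzero $R\in E_G^i$, choose a monomial $X\in E_G$ of greatest degree with $XR\ne0$. Then $XR\in Z$, so $X$ has degree $d-i$. Hence multiplication embeds $E_G^i$ in the dual of $E_G^{d-i}$. This holds for every $i$, so all these embeddings are isomorphisms. ∎
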